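\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Realization of asymptotic lifts]{Realization of asymptotic lifts of positive linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which JW$^*$-dynamical systems $(N,\alpha)$ are asymptotic lifts
of normal unital positive maps on a given von Neumann algebra $M$, when $M$ has
separable predual and is properly infinite or injective. The condition is that
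the identity of $N$ factor through $M$ by unital positive maps, the first of
them normal; there is no condition on $\alpha$. In particular, free group
factors occur on $\B(\ell^2)$, which rules out a description of lifts by
dilations on injective algebras. We describe the lift instead by showing that
the powers of the map factor asymptotically through $N$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a \emph{UP map} on a von Neumann algebra $M$, that is, a normal
positive linear map with $\phi(\one)=\one$. Arveson and St\o rmer \cite{AS},
extending the work of Arveson \cite{Arv} on completely positive maps, attached
to $\phi$ a reversible system $(N,\alpha)$ and a connecting map $E:N\to M$
which record the behavior of $\phi^n$ for large $n$. Their structure theorem
says that this \emph{asymptotic lift} exists, is unique, and is a
JW$^*$-dynamical system.

For completely positive maps, the lift can be read off from the minimal
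dilation \cite{Arv,AC}, and so can the Poisson boundary and its peripheral
version \cite{Izu,BKT}. For maps that are only positive, \cite{AS} leaves two
matters open. One is to describe $(N,\alpha)$ concretely when $E$ does not embed
$N$ in $M$. The other is whether some dilation theory could provide the
description.

In this paper we sharpen the structure theorem to a necessary and sufficient
condition. Call $N$ a \emph{retract} of $M$ if some UP map $N\to M$ has a unital
positive left inverse, normal or not. We prove that \emph{if $M$ has separable
predual and is properly infinite or injective, then $(N,\alpha)$ is the
asymptotic lift of a UP map on $M$ if and only if $N$ is a retract of $M$}.
The automorphism is arbitrary, and the map can always be chosen so that its lift
embeds. The condition is sufficient for every $M$ with separable predual, and
for every such $M$ it characterizes the fixed point spaces of UP maps.

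The von Neumann algebras that are retracts of $\B(H)$ are the seemingly
injective algebras of Pisier \cite{Pis}, who showed that they include the free
group factors. Consequently $L(\mathbb F_2)$, with any automorphism, is the
asymptotic lift of a UP map on $\B(\ell^2)$. The map can even be made
$k$-positive for any given finite $k$. No Jordan endomorphism of an injective
algebra has such a lift, so the identification by dilations does not survive
the loss of complete positivity.

What does survive is a factorization. For every UP map on a countably
decomposable algebra we construct UP maps $v_n:M\to N$, by an explicit formula,
such that $\phi^n-Ev_n$ tends to zero on the predual. These maps determine the
lift and its Jordan product, whether or not it embeds. A formula of this kind
appears in \cite[Remark 4.6]{AS}, for lifts that embed as the multiplicative
core and are the range of a normal projection. In the language of statistical
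experiments, Kuramochi \cite{Kur} proved that decreasing families of completely
positive channels have an infimum; the factorization says that the powers of
$\phi$ converge to theirs in a strong sense.

Our tools are self-polar forms \cite{Wor} and the dual maps of Accardi,
Cecchini and Petz \cite{AcC,Pet}. These have been used for positive maps in
\cite{Pis}, and recently in \cite{LMOSW} to find exact left inverses. Along the
way we answer a question of Pisier on ranges of projections in $\B(H)$.

The classification is not complete for finite noninjective algebras. There we
obtain one sufficient and one necessary condition, and the final example shows
that for completely positive maps the two can differ.

\section{Retracts and asymptotic lifts}\label{S:re}

This section contains the statements of the two main results and the facts about
self-polar forms that their proofs use.

We write composition as juxtaposition. The norm of a functional will always mean
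its supremum over the \emph{self-adjoint} part of the unit ball. This is
equivalent to the usual norm, and it does not increase under composition with a
positive map $T$ satisfying $T(\one)\le\one$. A JW$^*$-algebra is a
weak$^*$-closed unital Jordan $*$-subalgebra of some $\B(K)$, and a
JW$^*$-dynamical system is such an algebra together with a Jordan
$*$-automorphism.

An asymptotic lift of $\phi:M\to M$ is a triple $(N,\alpha,E)$, where $\alpha$
is a UP automorphism of a dual operator system $N$ and $E:N\to M$ is a UP map,
such that $E\alpha=\phi E$, the maps $E\alpha^{-n}$ ($n\ge0$) separate the
points of $N$, and
\begin{equation}\label{eq:lift}
\|\rho E\|=\lim_{n\to\infty}\|\rho\phi^n\|,\qquad \rho\in M_*.
\end{equation}
The inequality $\le$ is automatic, since $E=\phi^nE\alpha^{-n}$. The lift
\emph{embeds} if $E$ is isometric on self-adjoint elements. By
\cite[Theorems 2.5 and 2.6]{AS} the lift is unique, and it is a
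JW$^*$-dynamical system when $M$ is a von Neumann algebra. A model is the space
of \emph{inverse sequences}, the bounded sequences $y=(y_n)_{n\in\mathbb Z}$ in
$M$ with $y_n=\phi(y_{n+1})$. In it $\alpha$ is the shift and
$E\alpha^{-n}(y)=y_n$.

\begin{defn}
Let $N$ and $M$ be JW$^*$-algebras. We call $N$ a \emph{retract} of $M$ if
there are a UP map $u:N\to M$ and a unital positive map $v:M\to N$ with
$vu=\id$, and a \emph{normal retract} if $v$ can be chosen normal. We call $N$
an \emph{approximate retract} of $M$ if for every finite set $S\subseteq N_*$
and every $\epsilon>0$ there are UP maps $u:N\to M$ and $v:M\to N$ with
$\|\sigma vu-\sigma\|<\epsilon$ for $\sigma\in S$.
\end{defn}

\begin{rem}[Elementary retractions]\label{R:el}
Each of these relations is transitive. If $N$ is a retract of $M$, then
$\ell^\infty(N)$ is a retract of $\ell^\infty(M)$. A nonzero corner $fNf$ is a
normal retract of $N$, by way of $x\mapsto x+\rho(x)(\one-f)$ and
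$y\mapsto fyf$, where $\rho$ is a normal state of $fNf$. Likewise
$\prod_jq_jMq_j$ is a normal retract of $M$ when the projections $q_j$ are
mutually orthogonal. Finally, suppose that $u_j:N\to M_j$ and $v_j:M_j\to N$ are
UP maps with
\begin{equation}\label{eq:approx}
\lim_{j\to\infty}\|\sigma v_ju_j-\sigma\|=0,\qquad\sigma\in N_*.
\end{equation}
Then $N$ is a retract of $\prod_jM_j$, since the limit of $v_j(x_j)$ along a
free ultrafilter defines a left inverse of $y\mapsto(u_j(y))_j$.
\end{rem}

\begin{thm}\label{T:main}
Let $M$ be a von Neumann algebra with separable predual and let $(N,\alpha)$ be
a JW$^*$-dynamical system. Consider the following conditions.
\begin{enumerate}
\item[(i)] $N$ is a retract of $M$.
\item[(ii)] $(N,\alpha)$ is the asymptotic lift of a UP map on $M$, and this
lift embeds.
\item[(iii)] $(N,\alpha)$ is the asymptotic lift of a UP map on $M$.
\item[(iv)] $N$ has separable predual and is an approximate retract of $M$.
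\end{enumerate}
Then {\rm(i)}$\implies${\rm(ii)}$\implies${\rm(iii)}$\implies${\rm(iv)}.
If $\alpha$ has finite order, {\rm(i)--(iii)} are equivalent.
All four conditions are equivalent if the finite direct summand of $M$ is zero
or a retract of $\B(\ell^2)$, and in particular if $M$ is properly infinite or
injective.
\end{thm}

The second result concerns an individual map.

\begin{thm}\label{T:fact}
Let $\phi$ be a UP map on a von Neumann algebra $M$ that has a faithful normal
state, and let $(N,\alpha,E)$ be its asymptotic lift. There are UP maps
$v_n:M\to N$ such that
\begin{align}
\lim_{n\to\infty}\|\rho\phi^n-\rho Ev_n\|&=0,\qquad\rho\in M_*,\label{eq:f1}\\
\lim_{n\to\infty}\|\sigma v_nE\alpha^{-n}-\sigma\|&=0,\qquad\sigma\in N_*.
\label{eq:f2}
\end{align}
Writing $y_n=E\alpha^{-n}(y)$, the Jordan product of $N$ is the weak$^*$ limit
\begin{equation}\label{eq:f3}
y\circ z=\lim_{n\to\infty}v_n(y_n\circ z_n).
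\end{equation}
\end{thm}

These properties single out the lift among all triples with $E\alpha=\phi E$.
Indeed, \eqref{eq:f1} implies \eqref{eq:lift}, and \eqref{eq:f2} implies that the
maps $E\alpha^{-n}$ separate points.

\begin{rem}[Self-polar forms]\label{R:sp}
Let $A$ be a von Neumann algebra in standard form. For $\rho\in A_*^+$ with
representing vector $\xi$ in the positive cone, put
\[
\ip xy_\rho=\ip{x\xi}{\xi y},\qquad \|x\|_\rho^2=\ip xx_\rho .
\]
The following facts are standard; see \cite{Wor} or \cite[\S3]{Pis}. The form is
positive semidefinite and separately normal, it is nonnegative on pairs of
positive elements, and $\ip x\one_\rho=\rho(x)$. It is unchanged when $x$ and
$y$ are compressed to the support of $\rho$. By the Powers--St\o rmer
inequality it is norm continuous in $\rho$, uniformly for bounded $x,y$. If
$\rho$ is faithful, every functional between $0$ and $\rho$ equals
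$\ip\cdot a_\rho$ for a unique $a$, and $0\le a\le\one$. These functionals span a
dense subspace of $A_*$.
\end{rem}

We need the dual of a positive map in a slightly subunital form.

\begin{lem}\label{L:dual}
Let $T:B\to A$ be a UP map of von Neumann algebras. Let $\rho\in A_*^+$, and let
$\omega\in B_*^+$ be faithful with $\rho T\le\omega$. There is a unique normal
positive map $T^\dagger:A\to B$ with $\ip{Tb}a_\rho=\ip b{T^\dagger a}_\omega$.
One has $T^\dagger\one\le\one$, and both maps are contractions for the self-polar
norms. Moreover,
\begin{equation}\label{eq:defect}
\|T^\dagger Tb-b\|_\omega^2\le\|b\|_\omega^2-\|Tb\|_\rho^2,\qquad
\|TT^\dagger a-a\|_\rho^2\le\|a\|_\rho^2-\|T^\dagger a\|_\omega^2 .
\end{equation}
\end{lem}

\begin{proof}
For $0\le a\le\one$, the functional $\ip{T(\cdot)}a_\rho$ lies between $0$ and
$\omega$. This defines $T^\dagger a$. Linearity follows from uniqueness, and
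normality from the density statement in Remark \ref{R:sp}.

The map $S=T^\dagger T$ is symmetric for $\ip\cdot\cdot_\omega$, and its powers
are uniformly bounded in operator norm. If $\|b\|_\omega=1$, repeated use of the
Cauchy--Schwarz inequality gives $\|Sb\|_\omega^{2^m}\le\|S^{2^m}b\|_\omega$,
which is bounded in $m$. Hence $S$ is a contraction, and so are $T$ and
$T^\dagger$. Expanding the squares gives \eqref{eq:defect}.
\end{proof}

\begin{rem}[Higher positivity]\label{R:k}
Fix $2\le k\le\infty$, let $N$ be a von Neumann algebra, and let $\alpha$ be a
$*$-automorphism. Theorems \ref{T:main} and \ref{T:fact} remain true if all maps
are required to be $k$-positive. This includes the maps defining retracts, the
identification of $N$ with the space of inverse sequences, and its inverse.

The proofs are the same. They build maps by sums, compositions, limits,
compressions, multiplication by positive central elements, passage to normal and
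singular parts, and addition of terms $\rho(\cdot)b$ with $\rho,b\ge0$. All of
these preserve $k$-positivity. So does duality, because for the product
functionals formed with the trace of $M_n(\mathbb C)$ one has
$(\id\otimes T)^\dagger=\id\otimes T^\dagger$. Lastly, each connecting map $E$
that we construct comes with a $k$-positive left inverse.
\end{rem}

\section{Asymptotic factorization}\label{S:fa}

Here we prove Theorem \ref{T:fact}. The map $v_n$ runs the dynamics backwards by
means of dual maps and then forwards again. For a classical Markov chain this
amounts to conditioning on the tail $\sigma$-field.

\begin{proof}[Proof of Theorem \ref{T:fact}]
Take $N$ to be the space of inverse sequences. Fix a faithful normal state
$\omega$ of $M$ and put
\[
\omega_0=\omega,\qquad \omega_{n+1}=\omega_n\phi+2^{-n-1}\omega .
\]
Each $\omega_n$ is faithful, $\omega_n(\one)\le2$, and
$\omega_n\phi^{m-n}\le\omega_m$ for $m\ge n$. Write $\ip\cdot\cdot_n$ for the
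form of $\omega_n$, and let $R_{m,n}$ be the dual of $\phi^{m-n}$:
\[
\ip{\phi^{m-n}(b)}a_n=\ip b{R_{m,n}a}_m .
\]
By uniqueness $R_{m,l}R_{l,n}=R_{m,n}$, so $\|R_{m,l}z\|_m$ decreases with $m$
for every $z$ and $l$. By polarization,
\[
\ip{\phi^{m-j}R_{m,n}x}a_j=\ip{R_{m,n}x}{R_{m,j}a}_m
\]
converges as $m\to\infty$, for all $x,a\in M$ and $j,n\ge0$. The elements
$\phi^{m-j}R_{m,n}x$ are bounded, so the weak$^*$ limits
\begin{equation}\label{eq:w}
w_n(x)_j=\lim_{m\to\infty}\phi^{m-j}R_{m,n}x,\qquad j\ge0,
\end{equation}
exist. They determine an inverse sequence $w_n(x)$. The map $w_n:M\to N$ is
positive and $w_n(\one)\le\one$. It is normal because for $x\ge0$
\[
\omega_j(w_n(x)_j)\le\limsup_m\omega_m(R_{m,n}x)=\omega_n(x)
\]
and $\omega_j$ is faithful.

Fix $j\ge0$ and $\rho=\ip\cdot a_j$, and put $a_n=R_{n,j}a$ for $n\ge j$. Then
\[
\rho(\phi^{n-j}(x))=\ip x{a_n}_n,\qquad
\rho(w_n(x)_j)=\lim_m\ip x{\phi^{m-n}R_{m,n}a_n}_n .
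\]
By \eqref{eq:defect}, these two numbers differ by at most
\[
\sqrt2\,\|x\|\,\bigl(\|a_n\|_n^2-\lim_m\|a_m\|_m^2\bigr)^{1/2},
\]
which tends to zero uniformly on the unit ball. Such functionals $\rho$ are
dense, so
\begin{equation}\label{eq:fj}
\lim_{n\to\infty}\|\rho\phi^{n-j}-\rho E\alpha^{-j}w_n\|=0,
\qquad\rho\in M_*,\ j\ge0 .
\end{equation}
In particular $\rho E\alpha^{-j}(\one-w_n(\one))\to0$. Hence \eqref{eq:fj} also
holds for the UP maps
\[
v_n(x)=w_n(x)+\omega(x)(\one-w_n(\one)).
\]
The case $j=0$ is \eqref{eq:f1}. Composing \eqref{eq:fj} with $E\alpha^{-n}$
gives \eqref{eq:f2} for $\sigma=\rho E\alpha^{-j}$, and these functionals span a
dense subspace of $N_*$.

Finally, for $y=y^*\in N$, two applications of Kadison's inequality give
\[
v_n(y_n)^2\le v_n(y_n^2)\le v_nE\alpha^{-n}(y^2).
\]
By \eqref{eq:f2} the right side tends weak$^*$ to $y^2$, and $v_n(y_n)\to y$.
For positive $\sigma\in N_*$, the function $x\mapsto\sigma(x^2)$ is weak$^*$
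lower semicontinuous on self-adjoint elements. Thus $v_n(y_n^2)\to y^2$, and
\eqref{eq:f3} follows by polarization.
\end{proof}

\section{Approximation by normal maps}\label{S:no}

To build a normal map from a retraction, we must first replace the left inverse
by normal approximations. For von Neumann algebras that are retracts of $\B(H)$
this is part of \cite[Theorem 1.11]{Pis}. For conditional expectations it is the
subject of the appendix of \cite{BMO}. The idea of approximating the self-polar
form of a non-normal state, which goes back to Haagerup, is taken from that
circle of results. We give a proof suited to Jordan algebras.

The proof uses the variational formula of Pusz--Woronowicz and Kosaki
\cite{PW,Kos}. For a state $\rho$ of $M$, $x\in M$ and $t>0$, put
\[
h_t(\rho,x)=\inf_{y\in M}\rho\bigl((x-y)^*(x-y)+t^{-1}yy^*\bigr).
\]
If $\rho$ is normal, then
\begin{equation}\label{eq:var}
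\|x\|_\rho^2=\frac1\pi\int_0^\infty h_t(\rho,x)\,t^{-1/2}\,dt .
\end{equation}
Indeed, both sides are unchanged on compressing to the support of $\rho$. For
faithful $\rho$ with modular operator $\Delta$, one has
$h_t(\rho,x)=\ip{\Delta(t+\Delta)^{-1}x\xi}{x\xi}$ and
$\|x\|_\rho^2=\ip{\Delta^{1/2}x\xi}{x\xi}$.

For an arbitrary state $\psi$ we compute $\|x\|_\psi$ in $M^{**}$. It then
satisfies \eqref{eq:var} with $\le$ in place of equality, because the infimum
over $M^{**}$ is at most the infimum over $M$.

\begin{lem}\label{L:normal}
Let $u:N\to M$ be a UP map, and let $\psi$ be a state of $M$ such that $\psi u$
is normal. For $x_1,\dots,x_r\in M$ and $\epsilon>0$ there is a normal state
$\rho$ of $M$ with
\[
\|\rho u-\psi u\|<\epsilon,\qquad
\sum_l\|x_l\|_\rho^2>\sum_l\|x_l\|_\psi^2-\epsilon .
\]
\end{lem}

\begin{proof}
For every state, $h_t$ decreases with $t$, $th_t$ increases with $t$, and
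$h_t(\cdot,x)\le\|x\|^2\min(1,t^{-1})$. Hence the sum of the integrals in
\eqref{eq:var} for $x_1,\dots,x_r$ is within $\epsilon/3$, uniformly on all
states, of a finite sum
\[
g(\rho)=\sum_ic_i\,h_{t_i}(\rho,x_{l_i}),\qquad c_i>0 .
\]
We have $g(\rho)=\inf_{b\in K}\rho(b)$, where $K$ is the set of self-adjoint
elements of $M$ that dominate some
\[
b(y)=\sum_ic_i\bigl((x_{l_i}-y_i)^*(x_{l_i}-y_i)+t_i^{-1}y_iy_i^*\bigr).
\]
The set $K$ is convex because $b$ is operator convex. It is also weak$^*$
closed, by the Krein--\v Smulian theorem: a bound on $b(y)$ bounds every $y_i$,
and $\rho(b(y))$ is weak$^*$ lower semicontinuous in $y$ for $\rho\in M_*^+$.

It suffices to show that $(\psi u,g(\psi))$ is in the norm closure of the convex
set
\[
\{(\rho u,s):\rho\text{ a normal state},\ s\le g(\rho)\}
\subseteq N_*^{\rm sa}\oplus\mathbb R .
\]
If it is not, separation gives $\beta\ge0$ and an element $a=u(y)+\lambda\one$,
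with $y=y^*$ and $\lambda$ real, such that $\rho(a)\ge\beta g(\rho)$ for all
normal states $\rho$, while $\psi(a)<\beta g(\psi)$. If $\beta=0$, then $a\ge0$
and $\psi(a)<0$, which is absurd. If $\beta>0$, no normal functional separates
$a/\beta$ from $K$, since a hermitian functional bounded below on $K$ is
positive. So $a/\beta\in K$ and $\psi(a)\ge\beta g(\psi)$, again a
contradiction.
\end{proof}

\begin{prop}\label{P:normal}
Every retract $N$ of a von Neumann algebra $M$ is an approximate retract of $M$.
\end{prop}

\begin{proof}
Any finite subset of $N_*$ is supported by a corner of $N$ that has a faithful
normal state. By Remark \ref{R:el} we may therefore assume that $N$ has a
faithful normal state $\omega$. Let $vu=\id$ and $\psi=\omega v$. Let
$e\in M^{**}$ be the support of $\psi$, and put $W=eM^{**}e$.

The normal extension of $v$ to $M^{**}$ vanishes at $\one-e$, so it is the
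compression to $W$ followed by a UP map $P:W\to N$. We have $\omega P=\psi$.
For $y\in N$, the element $\hat y=eu(y)e$ satisfies $P\hat y=y$. The UP map
$U=uP:W\to M$ therefore satisfies $U\hat y=u(y)$.

Fix $y_1=\one,y_2,\dots,y_r\in N$. Lemma \ref{L:normal} gives normal states
$\rho_i$ of $M$ with $\rho_iu\to\omega$ in norm and
\[
\liminf_i\sum_l\|u(y_l)\|_{\rho_i}^2\ge\sum_l\|\hat y_l\|_\psi^2 .
\]
The functionals $\psi_i=\rho_iU+\psi/i$ are faithful on $W$ and tend to $\psi$
in norm. Let $R_i:M\to W$ be the dual of $U$ relative to $\rho_i$ and $\psi_i$.
By \eqref{eq:defect},
\[
\sum_l\|R_iu(y_l)-\hat y_l\|_{\psi_i}^2\le
\sum_l\bigl(\|\hat y_l\|_{\psi_i}^2-\|u(y_l)\|_{\rho_i}^2\bigr),
\]
and the upper limit of the right side is at most $0$. Thus
$\|R_iu(y_l)-\hat y_l\|_\psi\to0$. Since these elements are bounded,
$PR_iu(y_l)\to y_l$ weak$^*$. In particular $PR_i(\one)\to\one$, so the UP maps
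\[
v_i(x)=PR_i(x)+\rho_1(x)(\one-PR_i(\one))
\]
satisfy $v_iu(y_l)\to y_l$ as well.

The identity of $N$ is therefore in the point-weak$^*$ closure of the convex set
of maps $v'u$ with $v'$ UP. Convex subsets of $N_*\oplus\dots\oplus N_*$ have the
same weak and norm closures, and the assertion follows.
\end{proof}

\section{Maps with a prescribed lift}\label{S:co}

We turn to the construction behind Theorem \ref{T:main}, beginning with two
simple observations.

\begin{lem}\label{L:transfer}
Suppose that $A$ is a normal retract of $M$. If $(N,\alpha)$ is an embedded
asymptotic lift of a UP map on $A$, then it is an embedded asymptotic lift of a
UP map on $M$. In particular this holds for every $\alpha$ when $N=A$.
\end{lem}

\begin{proof}
Let $vu=\id_A$ with $u,v$ UP, and let $(N,\alpha,E)$ be the lift of $\phi$. Then
$\|\rho(u\phi v)^n\|=\|\rho u\phi^n\|\to\|\rho uE\|$, so $(N,\alpha,uE)$ is the
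lift of $u\phi v$, and it embeds. For the last statement take $\phi=\alpha$.
\end{proof}

\begin{lem}\label{L:central}
If $T$ and $\id-T$ are positive maps on a JW$^*$-algebra $N$, then $z=T(\one)$ is
central and $T(y)=zy$.
\end{lem}

\begin{proof}
For a projection $p\in N$ we have $0\le T(p)\le p$ and
$0\le T(\one-p)\le\one-p$. Hence $zp=T(p)=pz$. The projections span a norm dense
subspace.
\end{proof}

The next result is the main step. A sequence of approximate factorizations with
summable errors would give a time-dependent Markov chain, like those of Connes
and Woods \cite{CW}. To obtain a single map we store the time in the state, and
let it advance at random by one or two units. This clock never stops, so the
errors remain summable. Its tail is trivial, so it contributes nothing to the
lift. The connecting map is found by Cook's method from scattering theory.

\begin{prop}\label{P:clock}
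Let $N$ be a JW$^*$-algebra and $M_1,M_2,\dots$ von Neumann algebras, all with
separable preduals, and suppose that UP maps $u_j,v_j$ satisfy
\eqref{eq:approx}. Then for every automorphism $\alpha$ of $N$, the system
$(N,\alpha)$ is an embedded asymptotic lift of a UP map on $A=\prod_jM_j$.
\end{prop}

\begin{proof}
Put $T_j=v_ju_j$ and let $(\sigma_l)$ be dense in $N_*$. By Lemma
\ref{L:transfer} we are free to pass to a subsequence, which we choose
inductively and relabel. Once the $j$th term is chosen, fix a dense sequence
$(\rho_{j,l})_l$ in $(M_j)_*$ with $\rho_{j,l}=\sigma_lv_j$ for $l\le j$. Choose
the $i$th term so that $\|\sigma T_i-\sigma\|\le2^{-i}$ when $\sigma$ is one of
$\sigma_1,\dots,\sigma_i$ or one of the finitely many functionals
\begin{equation}\label{eq:paths}
\rho_{j_0,l}\,u_{j_0}\alpha T_{j_1}\alpha\cdots T_{j_n}\alpha,
\qquad n\ge0,\quad j_0<\dots<j_n<i,\quad l\le i .
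\end{equation}

Let $U:\ell^\infty(N)\to A$ and $V:A\to\ell^\infty(N)$ act coordinatewise by
$u_j$ and $v_j$, and put $T=VU$. Let $D:N\to\ell^\infty(N)$ be the diagonal map.
Define UP maps $S$ on $\ell^\infty(N)$ and $\phi$ on $A$ by
\[
(Sy)_j=\tfrac12\alpha(y_{j+1}+y_{j+2}),\qquad\phi=USV .
\]
Then $SD=D\alpha$ and $\phi^nU=U(ST)^n$. For $\rho\in A_*$ put
\[
\eta_n=\rho\phi^nU,\qquad
d_n(\rho)=\|\eta_{n+1}-\eta_nS\|=\|\eta_nS(T-\id)\| .
\]
Suppose that $\rho=\rho_{j,l}$, acting on the $j$th coordinate. Then $\eta_nS$ is
an average over the paths $j=j_0<\dots<j_{n+1}$ with steps $1$ or $2$. Each path
contributes a functional of the form \eqref{eq:paths}, acting on the coordinate
$j_{n+1}\ge j+n+1$. Hence
\begin{equation}\label{eq:dn}
d_n(\rho_{j,l})\le2^{-(j+n+1)}\qquad\text{whenever } j+n+1\ge l .
\end{equation}
Thus $\sum_nd_n(\rho)<\infty$ for all $\rho$ in the span $\mathcal D$ of the
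$\rho_{j,l}$, which is dense in $A_*$.

\emph{The connecting map.} Put $E_n=\phi^nUD\alpha^{-n}$. Since
\[
\rho E_{n+1}-\rho E_n=(\eta_{n+1}-\eta_nS)D\alpha^{-n-1},
\]
the sequence $\rho E_n$ converges in norm for $\rho\in\mathcal D$, and hence for
all $\rho\in A_*$. The limit defines a UP map $E:N\to A$. From
$\phi E_n=E_{n+1}\alpha$ we get $\phi E=E\alpha$.

For $l\le j$, \eqref{eq:dn} gives $\|\rho_{j,l}E-\rho_{j,l}E_0\|\le2^{-j}$, and
$\rho_{j,l}E_0=\sigma_lT_j$ is within $2^{-j}$ of $\sigma_l$. Therefore
$v_j(E(y)_j)\to y$ weak$^*$ for every $y\in N$. As in Remark \ref{R:el}, $E$ has
a unital positive left inverse. So $E$ is injective, and it is isometric on
self-adjoint elements.

\emph{The norm condition.} We first claim that
\begin{equation}\label{eq:walk}
\lim_{n\to\infty}\|\eta S^n\|\le\|\eta D\|,\qquad\eta\in\ell^\infty(N)_* .
\end{equation}
Write $\sigma\otimes\delta_j$ for $\sigma\in N_*$ acting on the $j$th
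coordinate. Then $\eta-\eta D\otimes\delta_1$ is a norm limit of finite sums of
functionals $\sigma\otimes(\delta_j-\delta_{j+1})$. Since
\[
(\sigma\otimes\delta_j)S^n=\sigma\alpha^n\otimes
\sum_{i=0}^n2^{-n}\binom ni\delta_{j+n+i},
\]
we have
\[
\|(\sigma\otimes(\delta_j-\delta_{j+1}))S^n\|
\le2^{1-n}\binom n{\lfloor n/2\rfloor}\|\sigma\|\longrightarrow0,
\]
and \eqref{eq:walk} follows. Now for $\rho\in\mathcal D$ and $n\ge m$,
\[
\|\rho\phi^{n+1}\|=\|\eta_nSV\|\le\|\eta_n\|
\le\|\eta_mS^{n-m}\|+\sum_{i\ge m}d_i(\rho).
\]
Let $n\to\infty$, and use \eqref{eq:walk} together with
$\|\eta_mD\|=\|\rho E_m\|$. Then let $m\to\infty$. The result is
$\lim_n\|\rho\phi^n\|\le\|\rho E\|$. By density this holds for all $\rho\in A_*$,
which proves \eqref{eq:lift}.
\end{proof}

One more lemma is needed for the last assertion of Theorem \ref{T:main}.

\begin{lem}\label{L:room}
Suppose that $M$ has separable predual, and that its finite summand is zero or a
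retract of $\B(\ell^2)$. Then $M=F\oplus M'$, where $F$ is finite-dimensional and
$\ell^\infty(M')$ is a retract of $M'$. Either summand may be absent.
\end{lem}

\begin{proof}
Suppose first that the properly infinite summand $Q$ of $M$ is nonzero. Both
$\B(\ell^2)$ and $\ell^\infty(Q)$ are normal retracts of $Q$. Hence $M$ is a
retract of $Q\oplus Q$, and $\ell^\infty(M)$ is a retract of $Q$ and so of $M$.

Next let $M$ be finite and not subhomogeneous. It has mutually orthogonal
corners containing $M_n(\mathbb C)$ unitally, $n=1,2,\dots$, so
$\prod_nM_n(\mathbb C)$ is a normal retract of $M$. By Remark \ref{R:el}, applied
to finite-dimensional compressions, $\B(\ell^2)$ is a retract of that product.
Thus $\ell^\infty(M)$ is a retract of $\ell^\infty(\B(\ell^2))$, hence of
$\B(\ell^2)$, hence of $M$.

Finally let $M=\bigoplus_{n\le d}M_n(A_n)$ with $A_n$ abelian or zero. If $M$ is
finite-dimensional take $F=M$. Otherwise let $m$ be the largest index for which
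$A_m$ is infinite-dimensional, and put $M'=\bigoplus_{n\le m}M_n(A_n)$. Then
$\ell^\infty(M')$ is a corner of $M_m(C)$ for an abelian algebra $C$ with
separable predual. Conditional expectations onto an increasing sequence of
finite partitions show that $C$ is a retract of $\ell^\infty$, which is a normal
retract of $A_m$. These maps are completely positive, so $M_m(C)$ is a retract
of $M_m(A_m)$, and hence of $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The implication (ii)$\implies$(iii) is trivial, and (iii)$\implies$(iv) follows
from \eqref{eq:f2}. Here $N_*$ is separable because the functionals
$\rho E\alpha^{-n}$ span a dense subspace. If $\alpha^p=\id$, then by
\eqref{eq:f2} every point-weak$^*$ cluster point of $(v_{pn})_n$ is a left
inverse of $E$, so (iii)$\implies$(i) in that case.

(i)$\implies$(ii): Let $vu=\id$. Since $u$ is normal and injective, $N_*$ is
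separable; fix a faithful normal state $\omega$ of $N$. Write $v=v'+v''$, where
$v'$ and $v''$ are the normal and singular parts. Both are positive. By Lemma
\ref{L:central}, $v'u(y)=zy$ with $z=v'(\one)$ central. Let $f\in N$ be the
projection onto the kernel of $z$, and let $r\in M$ be the support of
$\omega v'$, so that $v'(x)=v'(rxr)$.

If $f\ne\one$, divide $v'$ by $z$ on the spectral projection of $z$ for each
interval $(\frac1{n+1},\frac1n]$. This gives a UP map $w:rMr\to(\one-f)N$ with
$w(ru(y)r)=(\one-f)y$. Thus $(\one-f)N$ is a normal retract of $rMr$. If $f=0$,
Lemma \ref{L:transfer} finishes the proof, so we assume $f\ne0$.

The map $v_f=fv=fv''$ is singular. Since $v'(u(f))=0$, we have
$u(f)\le\one-r$. Since $v_f(u(f))=f$, it follows that $v_f(r)=0$. A singular
positive functional vanishes on some nonzero subprojection of every nonzero
projection \cite[Theorem III.3.8]{Tak}. Applying this to $\omega v_f$ and a
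maximal orthogonal family, we obtain projections $p_n\le\one-r$, decreasing to
$0$, with $v_f(\one-p_n)=0$. So $v_f(x)=v_f(p_nxp_n)$, and $fN$ is a retract of
each $p_nMp_n$. By Proposition \ref{P:normal} it is an approximate retract of
each $p_nMp_n$.

Given UP maps $a:fN\to p_nMp_n$ and $b:p_nMp_n\to fN$, let $q=p_n-p_m$ with $m$
large. Replace $a$ by $qa(\cdot)q$, and $b$ by the map
$x\mapsto b(x+\rho(x)p_m)$ on $qMq$, where $\rho$ is a normal state. For
$\sigma\in(fN)_*$ the functional $\sigma b$ is normal, so the resulting change in
$\sigma ba$ tends to zero in norm as $m\to\infty$. By induction we find mutually
orthogonal projections $q_j\le\one-r$, and UP maps through the corners $q_jMq_j$
that satisfy \eqref{eq:approx} for $fN$.

The projection $f$ need not be invariant, so we pass to
$c=\bigvee_{l\in\mathbb Z}\alpha^l(f)$. The algebra $cN$ is isomorphic to a
direct summand of $\ell^\infty(fN)$. Group the corners $q_jMq_j$ into consecutive
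blocks of lengths $1,2,3,\dots$, and let $M_i$ be the direct sum of the $i$th
block. Use its $i$ corners for the first $i$ coordinates of $\ell^\infty(fN)$,
and fill the remaining coordinates of the output by repeating the first. This
gives UP maps through the $M_i$ that satisfy \eqref{eq:approx} for
$\ell^\infty(fN)$, and hence such maps for $cN$. By Proposition \ref{P:clock},
$(cN,\alpha)$ is an embedded lift on $\prod_jq_jMq_j$.

If $c\ne\one$, then $(\one-c)N$ is a normal retract of $rMr$, so
$((\one-c)N,\alpha)$ is an embedded lift on $rMr$. Take the direct sum of the two
maps, or just the first if $c=\one$. Lemma \ref{L:transfer} then gives (ii).

(iv)$\implies$(i), under the hypothesis on the finite summand: Write
$M=F\oplus M'$ as in Lemma \ref{L:room}. Choose UP maps $u_j,v_j$ through $M$
that satisfy \eqref{eq:approx}, and write
\[
u_j=(u_j^F,u_j'),\qquad v_j(a,x)=v_j^F(a)+v_j'(x).
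\]
Let $u^F$ and $v^F$ be the limits of $u_j^F$ and $v_j^F$ along a free
ultrafilter. Define $u':N\to\ell^\infty(M')$ by $u'(y)=(u_j'(y))_j$, and let
$v'(x)$ be the limit of $v_j'(x_j)$ along the same ultrafilter. As $F$ is
finite-dimensional, $v^Fu^F+v'u'=\id$.

Only $u^F$ might fail to be normal; let $s$ be its singular part. The positive
map $v^Fs$ is singular and is dominated by the identity, so it vanishes. We may
therefore replace $u^F$ by the UP map $u^F-s+\omega(\cdot)s(\one)$, where
$\omega$ is a normal state of $N$. Thus $N$ is a retract of
$F\oplus\ell^\infty(M')$, and hence of $M$.
\end{proof}

\begin{cor}\label{C:fixed}
Let $M$ be any von Neumann algebra with separable predual. Up to order
isomorphism, the fixed point spaces of UP maps on $M$ are exactly the retracts
of $M$.
\end{cor}

\begin{proof}
A fixed point space is the weak$^*$-closed range of a unital positive projection,
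and is order isomorphic to a JW$^*$-algebra \cite[Corollary 1.6]{ES}. So it is a
retract. Conversely, apply (i)$\implies$(ii) with $\alpha=\id$. All inverse
sequences are then constant, so the fixed point space is $E(N)$.
\end{proof}

\section{UP maps on $\B(H)$ and on finite factors}\label{S:ex}

For $M=\B(\ell^2)$ the condition of Theorem \ref{T:main} can be stated without
reference to $M$. Recall that a von Neumann algebra has the \emph{weak$^*$
positive approximation property} if its identity is a point-weak$^*$ limit of
finite rank UP maps. It is \emph{QWEP} if it is a quotient of a $C^*$-algebra
with the weak expectation property.

\begin{thm}\label{T:BH}
A JW$^*$-dynamical system $(N,\alpha)$ is the asymptotic lift of a UP map on
$\B(\ell^2)$ if and only if $N_*$ is separable and the identity of $N$ is a
point-weak$^*$ limit of compositions of UP maps $N\to M_n(\mathbb C)\to N$.
For a von Neumann algebra $N$ with separable predual, this holds if and only if
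$N$ is QWEP and has the weak$^*$ positive approximation property.
\end{thm}

\begin{proof}
An approximate factorization through $\B(\ell^2)$ can be compressed to a
finite-dimensional corner. Conversely, convex combinations of maps that factor
through matrix algebras factor through $\B(\ell^2)$, and they turn point-weak$^*$
approximation into norm approximation on $N_*$. So the stated condition is (iv)
of Theorem \ref{T:main}. The second assertion is the equivalence of (ii) and
(iii) in \cite[Theorem 1.11]{Pis}.
\end{proof}

\begin{rem}[A question of Pisier]
Let $Z\subseteq\B(H)$ be the weak$^*$-closed range of a unital contractive
projection. It is asked in \cite[Remark 1.14]{Pis} whether $Z$ has the weak$^*$
metric approximation property. It does. By \cite{ES}, $Z$ is order isomorphic to
a JW$^*$-algebra, which is then a retract of $\B(H)$. Proposition \ref{P:normal}
needs no separability, and after compression it approximates the identity of $Z$
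by finite rank UP maps. These are contractions, as are all unital positive maps
between JW$^*$-algebras.
\end{rem}

By Remark \ref{R:k}, the lifts of \emph{completely} positive maps on $\B(\ell^2)$
are the injective von Neumann algebras with separable predual, with arbitrary
automorphisms. No finite degree of positivity is enough for that conclusion.

\begin{cor}\label{C:free}
Let $k<\infty$ and let $\alpha$ be a $*$-automorphism of $L(\mathbb F_2)$. There
is a $k$-positive UP map on $\B(\ell^2)$ whose asymptotic lift is
$(L(\mathbb F_2),\alpha)$. On the other hand, $L(\mathbb F_2)$ is not order
isomorphic to the asymptotic lift of any normal unital Jordan $*$-endomorphism of
an injective von Neumann algebra.
\end{cor}

\begin{proof}
Put $L=L(\mathbb F_2)$. Using the multipliers of De Canni\`ere and Haagerup
\cite{DH}, Pisier shows that there is a $k$-positive UP map $L\to\B(\ell^2)$ with
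a completely positive left inverse \cite[Remarks 1.3 and 1.13]{Pis}. The first
assertion follows from Theorem \ref{T:main} and Remark \ref{R:k}.

The inverse sequences of a Jordan endomorphism of an injective algebra $A$ form a
Jordan subalgebra of the injective algebra $B=\ell^\infty(\mathbb Z,A)$. This
subalgebra is the range of a unital positive projection \cite[\S2]{AS}. Suppose
that it is order isomorphic to $L$. By Kadison's theorems, the isomorphism is the
sum of a $*$-homomorphism $\pi$ and a $*$-antihomomorphism $\pi'$ with orthogonal
ranges. Let $P:B\to L$ be a positive left inverse of $\pi+\pi'$. By Lemma
\ref{L:central}, $P\pi=\lambda\id$ and $P\pi'=(1-\lambda)\id$ for a scalar
$\lambda$.

If $\lambda>0$, then $\lambda^{-1}\pi P$ is a unital positive projection of
$\pi(\one)B\pi(\one)$ onto $\pi(L)$, so $L$ is injective. If $\lambda=0$, the
same argument applies to $\pi'$ and the opposite algebra of $L$. Both conclusions
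are false.
\end{proof}

The lift of a one-to-one endomorphism is its tail flow. Thus the lifts in
Corollary \ref{C:free} cannot be tail flows of such dilations on injective
algebras, however the dilation is related to the original map.

Our last example shows that, for completely positive maps, the hypothesis on the
finite summand cannot be removed from Theorem \ref{T:main}. By
\cite[Theorem 1.6]{CIOS} there is an ICC group $G$ with property (T) such that
$M=L(G)$ admits a unital $*$-homomorphism into the amplification $M^s$ only when
$s$ is a positive integer.

\begin{prop}\label{P:ex}
For this factor $M$, the algebra $M\oplus\mathbb C$ is an approximate retract of
$M$ by completely positive maps. But $(M\oplus\mathbb C,\id)$ is not the
asymptotic lift, in the sense of Remark \ref{R:k}, of a completely positive map
on $M$.
\end{prop}

\begin{proof}
Let $\tau$ be the trace. For a nonzero projection $p$ of small trace, the maps
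\[
(x,\lambda)\mapsto p^\perp xp^\perp+\lambda p,\qquad
x\mapsto\bigl(p^\perp xp^\perp+\tau(x)p,\ \tau(px)/\tau(p)\bigr)
\]
give the approximate retraction.

Suppose that $(M\oplus\mathbb C,\id,E)$ is such a lift. Theorem \ref{T:fact}
gives completely positive UP maps $w_n:M\to M$ with $w_nE(x,\lambda)\to x$
weak$^*$. After a small perturbation, the states $\rho_n=\tau w_n$ are faithful.
Let $\xi_n\in L^2(M)_+$ represent them. The positive operator $a=E(0,1)$ is
nonzero, and $\rho_n(a)\to0$. If $q$ is the spectral projection of $a$ for
$[0,\|a\|/2]$, then $t=\tau(q)<1$ and $\|q^\perp\xi_n\|_2\to0$.

Regard $M$ as a corner of $\widetilde M=M\,\bar\otimes\,\B(\ell^2)$, with $\Tr$
extending $\tau$. By the Stinespring--Paschke dilation, $E(x,0)=V^*\pi(x)V$,
where $\pi:M\to\widetilde M$ is a normal $*$-homomorphism and
$V=\pi(\one)V\in\widetilde M$ is a contraction. Put $\eta_n=V\xi_nV^*$, so that
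$\|\eta_n\|_2\le1$. For $g\in G\subseteq M$, Lemma \ref{L:dual} gives
\[
\ip{\pi(g)\eta_n}{\eta_n\pi(g)}=\|E(g,0)\|_{\rho_n}^2\ge\|w_nE(g,0)\|_2^2,
\]
and the lower limit of the right side is at least $1$. Thus
$\|\eta_n\|_2\to1$, and the $\eta_n$ are asymptotically invariant under
conjugation by $\pi(G)$ on $\pi(\one)L^2(\widetilde M)\pi(\one)$. Let $\zeta_n$
be the projection of $\eta_n$ onto the invariant vectors. It is positive, and
$\|\eta_n-\zeta_n\|_2\to0$ by property (T).

For $s>0$, the spectral projection $e_s$ of $\zeta_n^2$ for $(s,\infty)$ has
finite trace, lies under $\pi(\one)$, and commutes with $\pi(M)$. By the choice
of $G$, either $e_s=0$ or $\Tr(e_s)\ge1$. Let $e$ be the left support of $Vq$,
so that $\Tr(e)\le t$. Then
\[
\|e\zeta_n\|_2^2=\int_0^\infty\Tr(ee_s)\,ds
\le t\int_0^\infty\Tr(e_s)\,ds=t\|\zeta_n\|_2^2 .
\]
But $\|e^\perp\eta_n\|_2\le\|q^\perp\xi_n\|_2\to0$, so both $\|e\zeta_n\|_2$ and
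$\|\zeta_n\|_2$ tend to $1$. This contradicts $t<1$.
\end{proof}

\begin{rem}[What remains open]
The example uses Stinespring's theorem, and we do not know whether
(iv)$\implies$(iii) can fail in Theorem \ref{T:main} for maps that are only
positive. Nor do we know whether (iii)$\implies$(i) can fail. A counterexample to
the latter would need an automorphism of infinite order, and in either case the
finite summand of $M$ could not be a retract of $\B(\ell^2)$.
\end{rem}

\end{document}
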